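# Stability and Sparsification of Persistent Laplacian Spectra for Arbitrary Simplicial Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Gülen, Mémoli, Wan and Wang defined the persistent Laplacian of a weight preserving simplicial map and proved that its nullity is the persistent Betti number. They asked whether its eigenvalues and eigenspaces are stable for simplicial towers, and whether the spectrum of a Rips filtration can be approximated by sparsification. We answer both questions.

Their down eigenvalues are stable, but their up eigenvalues are not. We introduce a modified operator, defined for every simplicial map and all weights, whose nullity is still the persistent Betti number. Its entire spectrum is monotone under composition with contractions and stable under contractive interleavings.

We then decompose the standard persistent Laplacian of a blow-up of a simplicial pair exactly. For an $n$-point doubling metric space, this approximates *every* eigenvalue in every fixed degree, up to a factor $1+\varepsilon$ in the scale, using matrices of order $O(n)$. It also gives $\infty$-Gromov–Wasserstein stability below an optimal threshold, and almost sure convergence of the low eigenvalues for samples from any compact metric measure space.

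## 1 Introduction

The spectrum of a graph Laplacian refines the count of connected components: the kernel counts them, and the small eigenvalues detect sets that are nearly disconnected. The combinatorial Laplacian of a simplicial complex plays this role in every degree $q$. By Eckmann's theorem [Eck], its kernel is the $q$th homology.

The persistent Laplacian of an inclusion $K\hookrightarrow L$ was introduced in [Lie, WNW]. Mémoli, Wan and Wang [MWW] showed that its nullity is the persistent Betti number, and that the eigenvalues of its up part are monotone and stable along filtrations.

Sparse models of Rips filtrations [She, DFW] lead to towers whose maps identify vertices. With this in mind, Gülen, Mémoli, Wan and Wang [GMWW] extended the operator and the nullity theorem to weight preserving simplicial maps, and proved some monotonicity inequalities. They closed with two questions.

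1. Are persistent eigenvalues and eigenspaces stable for simplicial towers?
2. Can the persistent spectrum of a Rips filtration be approximated by sparsification?

The later stability results known to us concern inclusions. Liu, Li and Wu [LLW] proved an algebraic stability theorem for isometric embeddings. Wolf, Fan and Monod [WFM] treated inclusions of Hilbert complexes. They showed that the up and down parts are separately monotone and stable, that the full operator in general is neither, and they gave a sufficient condition under which it is both. On the computational side, [KV] reduces the number of pairs of scales to be examined, and [OPW] discards $(q+1)$-simplices while keeping all $q$-simplices. A Rips complex on $n$ points can have on the order of $n^{q+1}$ simplices of dimension $q$.

**Contributions.** We extend the nullity theorem to a description of the whole spectrum, with no condition on the weights, and we settle both questions.

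- In Section 2 we define the *filling Laplacian* of an arbitrary simplicial map. Theorem 2.2 gives a max–min formula for each eigenvalue. The formula for the nullity is its case $\lambda=0$.
- In Section 3 we prove monotonicity and stability for the full spectrum of this operator, and a bound for its eigenspaces. We also show that the down eigenvalues of [GMWW] are stable and that the up eigenvalues are not.
- In Section 4 we decompose the persistent Laplacian of a blow-up into persistent Laplacians of stars.
- In Section 5 we approximate the complete spectrum of the *standard* persistent Laplacian of a Rips filtration. For fixed $q$, accuracy and doubling dimension, the matrices are built in $O(n^3)$ operations. The bound from the exact algorithms of [MWW, GMWW] is $O(n^{3(q+1)})$.
- In Section 6 we compare Rips filtrations on different point sets and determine the largest stable lower bound for each eigenvalue.

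All proofs are in the appendices.

## 2 Persistent Laplacian for arbitrary simplicial maps

### 2.1 Basics

**Chain complexes.** A chain complex $K$ is a bounded complex of finite dimensional real inner product spaces $C_p^K$, with cycles $Z_p^K$ and boundaries $B_p^K$. A finite simplicial complex with positive weights $w$ gives one: distinct simplices are orthogonal, and $\|[\sigma]\|^2=1/w(\sigma)$. We fix a degree $q$ and write $\beta_q^f$ for the rank of the map induced on $H_q$ by a chain map $f$. We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Contractive maps.** A chain map is *contractive* if it has norm at most $1$ in every degree. By Cauchy–Schwarz, a simplicial map $f:K\to L$ is contractive exactly when
$$\sum_{\sigma:\ f[\sigma]=\pm[\tau]}w^K(\sigma)\le w^L(\tau)\qquad\text{for all }\tau\in L .$$
It is *weight preserving* if equality holds for all $\tau$ in its image. Contractive maps are closed under composition, which weight preserving maps are not.

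**The standard operators.** For weight preserving $f$, [GMWW] defines $\Delta^f_q=\Delta^f_{q,\rm up}+\Delta^f_{q,\rm down}$ on $\operatorname{Im}f_q\subseteq C_q^L$.

- The up part is $DD^*$, where $D$ is the restriction of $\partial$ to $\{c\in C^L_{q+1}:\partial c\in f(Z_q^K)\}$. Its restriction to $f(Z_q^K)$ is called the *essential* up persistent Laplacian.
- The down part is a Schur restriction [GMWW, Section 3]. Equivalently, its quadratic form is $y\mapsto\min\{\|\partial c\|^2:c\in C_q^K,\ fc=y\}$.

For inclusions these are the operators of [MWW]. The same formulas apply to any isometric inclusion of chain complexes.

**Fillings.** For a chain $y$ of $L$, put
$$F_L(y):=\inf\{\|c\|^2:\partial c=y\}\in[0,\infty].$$
For a pair of chains, put $F_L(y,y'):=F_L(y)+F_L(y')$. The quantity $F_L(y)$ is the effective resistance of $y$ studied in [KL, BM].

### 2.2 The filling Laplacian

The operator $\Delta^f_{q,\rm up}$ measures both a cycle and its filling in $L$. We measure the cycle in $K$ and its filling in $L$, and we treat the down part in the same way.

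Let $f:K\to L$ be any chain map. It acts by $f_q\oplus f_{q-1}$ on the orthogonal sum
$$E^K:=Z_q^K\oplus B_{q-1}^K ,$$
which has the same dimension as $C_q^K$.

**Definition 2.1.** Let $E^f$ be the orthogonal complement of $E^K\cap\ker f$ in $E^K$. Put
$$\mathfrak F^f:=\{c\in C^L_{q+1}\oplus C^L_q:\partial c\in f(E^K)\},\qquad D_f:=(f|_{E^f})^{-1}\circ\partial:\mathfrak F^f\to E^f .$$
The $q$th *filling Laplacian* of $f$ is $\Gamma_q^f:=D_fD_f^*$. It is the direct sum of an up part, acting inside $Z_q^K$, and a down part, acting inside $B^K_{q-1}$.

We list the eigenvalues of $\Gamma^f_q$ as $\lambda_1(f)\le\lambda_2(f)\le\cdots$, with $\lambda_k(f)=\infty$ for $k>\dim E^f$. The eigenvalues of the up part are written $\lambda_k^{\rm up}(f)$.

**Theorem 2.2 (Persistent Betti numbers and all eigenvalues).** *Let $f:K\to L$ be any chain map, for instance any simplicial map between arbitrarily weighted complexes. Then:*

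1. *$\operatorname{nullity}(\Gamma_q^f)=\beta_q^f$, and the kernel lies in the up part.*
2. *For every $k\geq 1$,*
$$\frac1{\lambda_k(f)}=\max_{\substack{\mathcal V\subseteq E^K\\ \dim\mathcal V=k}}\ \min_{0\ne z\in\mathcal V}\frac{F_L(fz)}{\|z\|^2},\tag{1}$$
*where a maximum over the empty set is $0$.*

Thus a zero eigenvalue records a cycle whose image cannot be filled, and a small eigenvalue records one whose image is expensive to fill. For the identity map, (1) is a discrete form of Dodziuk's variational principle [Dod].

**Proposition 2.3.** *The operator $\Gamma_q^{\rm id}$ is unitarily equivalent to the combinatorial Laplacian $\Delta_q^K$. For an isometric inclusion, the up part of $\Gamma_q$ is the essential up persistent Laplacian.*

**Remark 2.4.** Every statement in this paper about $\lambda_k$ also holds for $\lambda_k^{\rm up}$: replace $E^K$ by $Z_q^K$ in the proofs. For inclusions, these statements therefore apply to the existing essential up eigenvalues.

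## 3 Monotonicity and stability of persistent eigenvalues

**Theorem 3.1 (Monotonicity).** *Let $K'\xrightarrow{h}K\xrightarrow{f}L\xrightarrow{g}L'$ be chain maps with $\|h\|\le a$ and $\|g\|\le b$, where $a,b>0$. Then, for all $k$,*
$$\lambda_k(gfh)\ge\lambda_k(f)/(ab)^2 .$$
*If $f'-f=\partial H+H\partial$ with $\|H\|\le\eta$, then $\lambda_k(f')^{-1/2}\le\lambda_k(f)^{-1/2}+\eta$.*

Multiplying all weights of a complex by a constant shows that the factor $(ab)^2$ is sharp. For contractive $g$ and $h$, the theorem gives monotonicity of the full spectrum in both arguments. By [WFM], no operator that agrees with $\Delta_q$ on all inclusions has this property.

A *tower* $\mathbf K$ consists of weighted complexes $K_t$, for $t\in\mathbb R$, and compatible simplicial maps $K_{s,t}:K_s\to K_t$ for $s\le t$. Put $\lambda_k^{\mathbf K}(s,t):=\lambda_k(K_{s,t})$. An *$\varepsilon$-interleaving* consists of maps $\varphi_t:K_t\to L_{t+\varepsilon}$ and $\psi_t:L_t\to K_{t+\varepsilon}$ that commute with the structure maps and whose composites are structure maps. In particular,
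$$K_{s-\varepsilon,t+\varepsilon}=\psi_t\circ L_{s,t}\circ\varphi_{s-\varepsilon}.\tag{2}$$

**Corollary 3.2 (Stability of towers).** *If $\mathbf K$ and $\mathbf L$ are $\varepsilon$-interleaved by contractive maps, then for all $k$ and $s\le t$,*
$$\lambda_k^{\mathbf K}(s-\varepsilon,t+\varepsilon)\ge\lambda_k^{\mathbf L}(s,t)\qquad\text{and}\qquad\lambda_k^{\mathbf L}(s-\varepsilon,t+\varepsilon)\ge\lambda_k^{\mathbf K}(s,t).$$
*If $\varphi$ and $\psi$ merely have norm at most $a$, and (2) holds up to a chain homotopy of norm at most $\eta$, then*
$$\lambda_k^{\mathbf K}(s-\varepsilon,t+\varepsilon)^{-1/2}\le a^2\lambda_k^{\mathbf L}(s,t)^{-1/2}+\eta .$$

Eigenspaces can be compared when there is a spectral gap.

**Theorem 3.3 (Stability of eigenspaces).** *Let $f'=gfh$ with $g,h$ contractive, and suppose that $\beta_q^{f'}=\beta_q^f=:\beta$. Then the adjoint of $h:E^{K'}\to E^K$ maps $\ker\Gamma^f_q$ isomorphically onto $\ker\Gamma_q^{f'}$.*

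*Let $k>\beta$ satisfy $\lambda_k(f')<\infty$ and $\lambda_k(f)<\lambda_{k+1}(f)$. Let $z_{\beta+1},\dots,z_k$ be orthonormal eigenvectors of $\Gamma_q^{f'}$ for $\lambda_{\beta+1}(f'),\dots,\lambda_k(f')$. Let $\Pi$ be the spectral projection of $\Gamma_q^f$ for the interval $(0,\lambda_k(f)]$, extended by zero to $E^K$. Then*
$$\sum_{i=\beta+1}^k\bigl(1-\|\Pi hz_i\|^2\bigr)\le\frac{\sum_{i=\beta+1}^k\bigl(1/\lambda_i(f)-1/\lambda_i(f')\bigr)}{1/\lambda_k(f)-1/\lambda_{k+1}(f)} .$$

The left side dominates $\sum_i\|hz_i-\Pi hz_i\|^2$. When the theorem is applied to (2), Corollary 3.2 bounds the numerator by the change of the reciprocal eigenvalues of $\mathbf L$ between $(s,t)$ and $(s-2\varepsilon,t+2\varepsilon)$.

We now turn to the operators of [GMWW].

**Proposition 3.4 (Down eigenvalues are stable).** *Let $f$ and $f'=gfh$ be weight preserving, with $g,h$ contractive. For $k\le\operatorname{rank}f'_q$, the $k$th smallest eigenvalue of $\Delta^{f'}_{q,\rm down}$ is at least that of $\Delta^f_{q,\rm down}$.*

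By (2), these eigenvalues are stable for weight preserving towers, in the sense of the first part of Corollary 3.2.

**Example 3.5 (Up eigenvalues are not stable).** Let $M$ be a filled triangle $abc$ with three pendant edges $ab'$, $bc'$, $ca'$ of weight $\kappa$. All other weights are $1$. Let $K$ be the $1$-skeleton of $M$. Let $L$ be the filled triangle $abc$ with vertex weights $2$, edge weights $1+\kappa$ and face weight $1$. Sending $a',b',c'$ to $a,b,c$ gives maps $K\hookrightarrow M\to L$, and these maps and their composite are weight preserving.

Take $q=1$. The only possible nonzero eigenvalue of $\Delta_{1,\rm up}$ is $\|\partial[abc]\|^2/\|[abc]\|^2$, computed in the target. Hence the largest up eigenvalues are as follows.

| map | $K\to K$ | $M\to M$ | $K\to L$ | $L\to L$ |
|---|---|---|---|---|
| eigenvalue | $0$ | $3$ | $3/(1+\kappa)$ | $3/(1+\kappa)$ |

Let $\mathbf K$ equal $K$ for $t<0$, equal $M$ for $0\le t<\delta$, and equal $L$ for $t\ge\delta$. Let $\mathbf L$ equal $K$ for $t<0$ and $L$ for $t\ge0$. The maps above form a weight preserving $\delta$-interleaving. The tower $\mathbf K$ has the up eigenvalue $3$, while every up eigenvalue of $\mathbf L$, at every pair of times, is at most $3/(1+\kappa)$.

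Since $\delta$ and $1/\kappa$ can be arbitrarily small, stability fails however the eigenvalues are indexed, even up to a constant factor. In contrast, the filling Laplacian gives $\lambda_1^{\rm up}(K\to L)=3$.

The next result shows that $\lambda_k^{\rm up}$ is the least monotone extension of the non-persistent up eigenvalues.

**Proposition 3.6.** *For contractive $f$, the number $\lambda_k^{\rm up}(f)$ is the maximum of $\lambda_k^{\rm up}(\mathrm{id}_M)$ over all factorizations $K\to M\to L$ of $f$ into contractive chain maps.*

## 4 Blow-ups and the persistent Laplacian

From now on, vertices carry masses $\mu(x)>0$, and $w(\sigma)=\prod_{x\in\sigma}\mu(x)$. The unweighted case is $\mu\equiv1$. A tilde indicates the augmented chain complex, in which the empty simplex has weight $1$ and degree $-1$. For an inclusion $K\subseteq L$, the symbol $\mathcal D_q(K,L)$ stands for any one of the five operators
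$$\Delta_{q,\rm up},\quad\Delta_{q,\rm down},\quad\Delta_q,\quad\Gamma_{q,\rm up},\quad\Gamma_q .$$

Let $\pi:V\to U$ be a surjection of finite sets, and let $\mu$ be a mass function on $V$. Give $y\in U$ the mass $\bar\mu(y):=\mu(\pi^{-1}y)$, and put $n_y:=|\pi^{-1}y|$. For a complex $L$ with vertices in $U$, define its *blow-up* and its *stars* by
$$L^\pi:=\{\sigma\subseteq V:\pi(\sigma)\in L\},\qquad\operatorname{St}_L\rho:=\{\tau\neq\emptyset:\tau\cup\rho\in L\}.$$
Let $m_j(\rho)$ be the coefficient of $\xi^j$ in $\prod_{y\in\rho}\bigl((1+\xi)^{n_y-1}-1\bigr)$.

**Theorem 4.1 (Persistent Laplacians of blow-ups).** *For complexes $K\subseteq L$ with vertices in $U$, there is a unitary equivalence*
$$\mathcal D_q(K^\pi,L^\pi)\cong\mathcal D_q(K,L)\ \oplus\ \bigoplus_{\rho\in K}\ \bigoplus_{j=|\rho|}^{q+1}\widetilde{\mathcal D}_{q-j}(\operatorname{St}_K\rho,\operatorname{St}_L\rho)^{\oplus m_j(\rho)} .$$

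The proof uses the tensor product structure that also underlies the formulas for Laplacians of joins [DR, HL]. A topological analogue is the wedge decomposition of inflated complexes in [BWW].

**Example 4.2.** Let $K$ be the path with edges $ab$ and $bc$, and let $L$ be the filled triangle $abc$. Let $\pi$ double the vertex $b$, with unit masses on $V$. Then $K^\pi$ consists of two triangles sharing an edge, and $L^\pi$ is a solid tetrahedron. With masses $(1,2,1)$ on $U$, in orthonormal bases,
$$[\Delta_1(K,L)]=\begin{pmatrix}3&-1\\-1&3\end{pmatrix},$$
which has eigenvalues $2,4$. The only nonzero multiplicity is $m_1(\{b\})=1$. The stars of $b$ are $K$ and $L$, and $\widetilde\Delta_0(K,L)=4I_3$. Hence $\Delta_1(K^\pi,L^\pi)$ has spectrum $2,4,4,4,4$.

We also need pairs in which only the target is a blow-up. In the exterior algebra of $\mathbb R^V$, with orthonormal generators $e_x$, define
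$$a_x:=\sqrt{\mu(x)/\bar\mu(\pi x)},\qquad u_y:=\sum_{x\in\pi^{-1}y}a_xe_x,\qquad\omega_x:=e_x-a_xu_{\pi x},\qquad\omega_A:=\bigwedge_{x\in A}\omega_x .$$
We identify the unit vector of a simplex $\alpha\subseteq V$ with $e_\alpha:=\bigwedge_{x\in\alpha}e_x$, and that of $\tau\subseteq U$ with $u_\tau:=\bigwedge_{y\in\tau}u_y$.

**Proposition 4.3 (Compression of the target).** *Let $K\subseteq L^\pi$. Let $T_{\rho,j}$ be the span of the $\omega_A$ with $A\in K$, $|A|=j$ and $\pi(A)=\rho$. Then $\mathcal D_q(K,L^\pi)$ equals the corresponding operator of the isometric inclusion*
$$C^K\hookrightarrow C^L\oplus\bigoplus_{\rho,j}\widetilde C^{\operatorname{St}_L\rho}\wedge T_{\rho,j},\qquad e_\alpha=\sum_{A\subseteq\alpha}\pm\Bigl(\bigwedge_{x\in\alpha\setminus A}a_xu_{\pi x}\Bigr)\wedge\omega_A .$$
*The signs are those of the shuffles. For $|A|=|B|$,*
$$\langle\omega_A,\omega_B\rangle=\det\bigl(\delta_{xx'}-a_xa_{x'}\delta_{\pi x,\pi x'}\bigr)_{x\in A,\,x'\in B}.$$
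*The same holds when $K$ and $L$ are augmented.*

The new target contains at most one star for each simplex of $K$, however large $L^\pi$ is.

## 5 Sparse representation of the persistent Laplacian and an algorithm

Let $(X,d_X)$ be a metric space with $n$ points and masses $\mu$. Let $\mathrm{VR}_t$ be the complex of its subsets of diameter at most $t$. We write
$$\lambda^X_k(s,t):=\lambda_k(\mathrm{VR}_s\hookrightarrow\mathrm{VR}_t),\qquad \operatorname{vol}(r):=\min_{x\in X}\mu(B(x,r)),$$
where balls are closed. Let $\nu_1(K,L)\ge\nu_2(K,L)\ge\cdots$ be the eigenvalues of $\mathcal D_q(K,L)$ in *decreasing* order, continued by zeros.

### 5.1 Sparse representation

Assume that every ball in $X$ is covered by $2^d$ balls of half the radius, where $d\ge1$. Fix $0<\varepsilon\le1$. We use a net construction of the kind introduced in [She, DFW], and we record the mass and the cardinality of each cluster.

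Order $X$ greedily, so that each point is farthest from its predecessors. For $i\in\mathbb Z$, put $r_i:=\varepsilon2^i/8$. Let $N_i$ consist of the first point and of all points at distance more than $r_i$ from their predecessors. Then the $N_i$ are nested, distinct points of $N_i$ are more than $r_i$ apart, and every point of $X$ is within $r_i$ of $N_i$. For very negative $i$ we have $N_i=X$.

Choose nearest point maps $N_i\to N_{i+1}$, and compose them to obtain $\pi_i:X\to N_i$. For $2^i\le t<2^{i+1}$, define
$$S_t:=\mathrm{VR}_{t+4r_i}(N_i)\ \text{ with masses }(\pi_i)_*\mu,\qquad R_t:=S_t^{\pi_i}.$$
Let $N(t):=|N_i|\le n$ be the number of vertices of $S_t$.

**Theorem 5.1 (Sparsification of the whole spectrum).** *The $S_t$, for $t>0$, form a tower with contractive maps $S_{s,t}$, and the $R_t$ form a filtration. With $\mathsf C=(2/\varepsilon)^{O(d(q+1))}$, the following hold for all $0<s\le t$, all $k$, and each of the five operators.*

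1. *The whole tower has at most $\mathsf Cn$ distinct simplices of dimension at most $q+1$.*
2. *We have*
$$\nu_k(\mathrm{VR}_s,\mathrm{VR}_t)\le\nu_k(R_s,R_t)\le\nu_k(\mathrm{VR}_{(1+\varepsilon)s},\mathrm{VR}_{(1+\varepsilon)t}).$$
*If $(1+\varepsilon)s\le t$, then also*
$$\lambda_k^X((1+\varepsilon)s,t)\le\lambda_k(R_s\hookrightarrow R_t)\le\lambda_k^X(s,(1+\varepsilon)t).$$
3. *The operator $\mathcal D_q(R_s,R_t)$ is unitarily equivalent to a direct sum of one matrix of order at most $\mathsf CN(s)$ and of at most $\mathsf CN(s)$ matrices of order at most $\mathsf C$, the latter repeated with explicit multiplicities.*
4. *If $(1+\varepsilon)s\le t$, then*
$$\frac1{\lambda_k(S_{s,t})}\le\frac1{\lambda_k(R_s\hookrightarrow R_t)}\le\frac1{\lambda_k(S_{s,t})}+\frac1{\operatorname{vol}((t-s)/2)} .$$

Parts 2 and 3 cover all eigenvalues of the standard unweighted persistent Laplacian, although there may be on the order of $n^{q+1}$ of them. The only error is the change of scale. Part 4 shows that the filling Laplacian of the sparse tower alone already approximates the low eigenvalues.

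### 5.2 An algorithm for the sparse representation

**Algorithm 1.**

*Data:* $X$, $\mu$, $\varepsilon$, $q$, and scales $s\le t$. *Result:* the matrices and multiplicities of Theorem 5.1(3).

1. Compute $S_s$ and $S_t$ up to dimension $q+1$, the map $f=S_{s,t}$, and the masses and cardinalities of the clusters at scale $s$.
2. Compute $\mathcal D_q(S_s,S_t^f)$ by Proposition 4.3. Output it with multiplicity $1$.
3. For each $\rho\in S_s$ and $|\rho|\le j\le q+1$, compute $\widetilde{\mathcal D}_{q-j}\bigl(\operatorname{St}_{S_s}\rho,(\operatorname{St}_{S_t}f(\rho))^f\bigr)$ by Proposition 4.3. Output it with multiplicity $m_j(\rho)$.

#### 5.2.1 Complexity

**Proposition 5.2.** *Algorithm 1 uses $O\bigl(n^2+(\mathsf CN(s))^3\bigr)$ operations in exact real arithmetic, with square roots and rounded logarithms allowed.*

The exponent of $n$ does not depend on $q$. The count covers the construction of the symmetric matrices, which can then be diagonalized separately.

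## 6 Stability for metric measure spaces

Now let $X$ be any finite pseudometric space with masses. For $0\le s\le t$, let $\theta^X(s,t)$ be the smallest eigenvalue that occurs in any of the operators
$$\widetilde\Gamma_p(\operatorname{St}_{\mathrm{VR}_s}\rho,\operatorname{St}_{\mathrm{VR}_t}\rho),\qquad\rho\in\mathrm{VR}_s,\quad-1\le p\le q-|\rho| .$$
Define the *truncated eigenvalues* by $\hat\lambda_k^X:=\min\{\lambda_k^X,\theta^X\}$.

An *$\varepsilon$-coupling* of $X$ and $Y$ is a measure on $X\times Y$ with marginals $\mu_X$ and $\mu_Y$ such that $|d_X(x,x')-d_Y(y,y')|\le\varepsilon$ for all $(x,y),(x',y')$ in its support. For probability measures, the least such $\varepsilon$ is twice the $\infty$-Gromov–Wasserstein distance of [Mém].

**Theorem 6.1 (Gromov–Wasserstein stability).** *If $X$ and $Y$ have an $\varepsilon$-coupling, then for all $k$ and all $\varepsilon\le s\le t$,*
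$$\hat\lambda_k^X(s-\varepsilon,t+\varepsilon)\ge\hat\lambda_k^Y(s,t).\tag{3}$$
*The threshold satisfies $\operatorname{vol}(t-s)\le\theta^X(s,t)\le\operatorname{vol}(t)$. The truncation is optimal: every invariant that is at most $\lambda_k$ and satisfies (3) is at most $\hat\lambda_k$.*

The closest earlier result is due to Burago, Ivanov and Kurylev [BIK]. They proved stability, under a closely related notion of closeness, for the lower spectrum of a normalized Laplacian on functions, assuming regularity of the volumes of balls. The use of couplings and of a spectral cutoff goes back to their work. Theorem 6.1 applies in every degree and needs no regularity.

**Corollary 6.2 (Convergence under sampling).** *Let $x_1,x_2,\dots$ be independent samples from a Borel probability measure on a compact metric space. Let $X_n$ consist of the first $n$ samples, with repetitions kept and with unit masses. For each $q$ and $k$, there is a non-random function $\ell_k$ with values in $[0,1]$ such that, almost surely,*
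$$\tfrac1n\lambda_k^{X_n}(s,t)\longrightarrow\ell_k(s,t)$$
*for all $0<s<t$ outside a non-random set of Lebesgue measure zero.*

No truncation appears here. The convergence results in [Lê, LM] concern non-persistent operators on samples from smooth manifolds.

## 7 Discussion

The first question of [GMWW] has a positive answer for their down operator and a negative one for their up operator. For the filling Laplacian it has a positive answer for the whole spectrum. The second question has a positive answer for the original operator.

Some geometric assumption is to be expected in Theorem 5.1, since general metric spaces have no small approximations of their Rips filtrations in the sense of homotopy interleavings [McC]. We have not tried to lower the cubic cost of Algorithm 1. Corollary 6.2 gives no rate and excludes the diagonal $s=t$, and it would be interesting to know what holds there.

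## A Details for Section 2

**Proof of Theorem 2.2.** Put
$$\mathcal N:=E^K\cap\ker f,\qquad\mathcal P_f:=\{z\in E^K:F_L(fz)<\infty\}.$$
These are subspaces, with $\mathcal N\subseteq\mathcal P_f$. By definition, the image of $D_f$ is the orthogonal complement $\mathcal P_f\ominus\mathcal N$. Therefore
$$\ker\Gamma_q^f=E^K\ominus\mathcal P_f .\tag{4}$$
Since $f$ sends boundaries to boundaries, $\mathcal P_f=\ker(Z_q^K\to H_q(L))\oplus B_{q-1}^K$. Its codimension is $\beta:=\beta_q^f$, which proves part 1.

Let $z\in\mathcal P_f\ominus\mathcal N$. The fillings of $fz$ are exactly the solutions of $D_fc=z$. The shortest one is $D_f^*(\Gamma_q^f)^{\dagger}z$, where $\dagger$ denotes the pseudoinverse. Hence $F_L(fz)=\langle(\Gamma_q^f)^\dagger z,z\rangle$. Adding an element of $\mathcal N$ to $z$ does not change $fz$.

It follows that $z\mapsto F_L(fz)$ is a positive semi-definite quadratic form on $\mathcal P_f$. Its eigenvalues, in decreasing order, are $1/\lambda_i(f)$ for $\beta<i\le\dim E^K$. Outside $\mathcal P_f$ the function is infinite.

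If $k\le\beta$, take $\mathcal V\subseteq\ker\Gamma_q^f$; both sides of (1) are infinite. If $k>\dim E^K$, both sides vanish. Otherwise, every $k$-dimensional $\mathcal V$ meets $\mathcal P_f$ in dimension at least $k-\beta$. By Courant–Fischer on $\mathcal P_f$, the minimum in (1) is then at most $1/\lambda_k(f)$. Equality holds when $\mathcal V$ is spanned by $\ker\Gamma_q^f$ and the first $k-\beta$ eigenvectors of the form. ∎

**Proof of Proposition 2.3.** For the identity map,
$$\Gamma_q=\partial_{q+1}\partial_{q+1}^*|_{Z_q}\oplus\partial_q\partial_q^*|_{B_{q-1}},\qquad \Delta_q^K=\partial_{q+1}\partial_{q+1}^*|_{Z_q}\oplus\partial_q^*\partial_q|_{Z_q^\perp}.$$
The map $\partial_q:Z_q^\perp\to B_{q-1}$ is invertible, so its polar decomposition identifies the second summands. For an isometric inclusion, the up component of $D_f$ is the map $D$ of Section 2.1 with its codomain restricted to $Z_q^K$. ∎

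## B Details for Section 3

**Proof of Theorem 3.1.** Applying $g$ to a filling gives $F_{L'}(gy)\le b^2F_L(y)$. Put $\gamma:=1/\lambda_k(gfh)\in[0,\infty]$. We may assume $\gamma>0$. Let $\mathcal V\subseteq E^{K'}$ attain the maximum in (1). For $0\ne z\in\mathcal V$ we have $F_{L'}(gfhz)>0$, so $hz\ne0$. Moreover,
$$F_L(fhz)\ge\frac{F_{L'}(gfhz)}{b^2}\ge\frac{\gamma\|z\|^2}{b^2}\ge\frac{\gamma\|hz\|^2}{(ab)^2}.$$
Using the $k$-dimensional space $h\mathcal V$ in (1) proves the first claim.

Both components of any $z\in E^K$ are cycles, so $f'z=fz+\partial Hz$. Hence $F_L(f'z)^{1/2}\le F_L(fz)^{1/2}+\eta\|z\|$. The second claim now follows from (1). ∎

Corollary 3.2 is Theorem 3.1 applied to (2) and to the symmetric identity.

**Proof of Theorem 3.3.** We have $h^{-1}(\mathcal P_f)\subseteq\mathcal P_{f'}$. The first space has codimension at most $\beta$ in $E^{K'}$, and the second has codimension exactly $\beta$. So they are equal. Taking orthogonal complements and using (4) gives $h^*\ker\Gamma_q^f=\ker\Gamma_q^{f'}$. Both kernels have dimension $\beta$, so this is an isomorphism. We also obtain $hz_i\in\mathcal P_f$.

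Let $(v_j)_{j>\beta}$ be an orthonormal eigenbasis of the form $F_L(f\,\cdot)$ on $\mathcal P_f$, with eigenvalues $\gamma_j=1/\lambda_j(f)$. Put $t_j:=\sum_i\langle hz_i,v_j\rangle^2$. Since $h$ is contractive, $t_j\le1$ and $\sum_jt_j\le k-\beta$.

The quantity to be bounded is $\delta:=\sum_{j=\beta+1}^k(1-t_j)$, and $\sum_{j>k}t_j\le\delta$. Therefore
$$\sum_{i=\beta+1}^k\frac1{\lambda_i(f')}=\sum_iF_{L'}(f'z_i)\le\sum_iF_L(fhz_i)=\sum_j\gamma_jt_j\le\sum_{j=\beta+1}^k\gamma_j-(\gamma_k-\gamma_{k+1})\delta .$$
Rearranging gives the claim. ∎

**Proof of Proposition 3.4.** The preimage of $y$ that minimizes $\|\partial c\|$ can be chosen linearly in $y$. So, by Courant–Fischer, the $k$th smallest eigenvalue of $\Delta^f_{q,\rm down}$ is
$$\min_{\mathcal V}\ \max_{0\ne c\in\mathcal V}\frac{\|\partial c\|^2}{\|fc\|^2},$$
where $\mathcal V$ ranges over the $k$-dimensional subspaces of $C_q^K$ on which $f$ is injective. If $\mathcal V$ is admissible for $f'$, then $h\mathcal V$ is admissible for $f$. Moreover, $\|\partial hc\|\le\|\partial c\|$ and $\|fhc\|\ge\|f'c\|$. The claim follows. ∎

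**Proof of Proposition 3.6.** Theorem 3.1 and Remark 2.4 give $\lambda_k^{\rm up}(f)\ge\lambda_k^{\rm up}(\mathrm{id}_M)$ for every such factorization. To attain equality, take $M_p=C_p^K$ for $p<q$ and $M_p=C_p^L$ for $p>q+1$. In the two remaining degrees, take
$$M_q=C_q^K/(Z_q^K\cap\ker f),\qquad M_{q+1}=\{c\in C^L_{q+1}:\partial c\in f(Z_q^K)\},$$
with the quotient norm and the subspace norm. The differential $M_{q+1}\to M_q$ sends $c$ to the class of a cycle $z$ with $fz=\partial c$. The other differentials are induced by $\partial$.

The natural maps $K\to M\to L$ are contractive chain maps with composite $f$. The differential $M_{q+1}\to Z_q^M$ is the up component of $D_f$, so the up eigenvalues agree. ∎

## C Details for Section 4

**Proof of Theorem 4.1.** Identify the unit vector $w(\sigma)^{1/2}[\sigma]$ with $e_\sigma$. The augmented boundary then becomes the interior product with
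$$u:=\sum_{x\in V}\mu(x)^{1/2}e_x=\sum_{y\in U}\bar\mu(y)^{1/2}u_y .$$
The second expression shows that, on the span of the $u_\tau$, this is also the weighted boundary for complexes on $U$.

For each $y$, extend $u_y$ by $n_y-1$ vectors to an orthonormal basis of $\mathbb R^{\pi^{-1}y}$. For a set $I$ of these additional vectors, let $v_I$ be their wedge product. Let $\operatorname{supp}I\subseteq U$ be the set of fibres to which they belong. The vectors $u_\tau\wedge v_I$ form an orthonormal basis of the exterior algebra.

Fix $\chi\subseteq U$. The span of the $e_\sigma$ with $\pi(\sigma)=\chi$ is the product, over $y\in\chi$, of the positive degree parts of $\bigwedge\mathbb R^{\pi^{-1}y}$. This description does not depend on the bases chosen in the fibres. So the same space is spanned by the $u_\tau\wedge v_I$ with $\tau\cup\operatorname{supp}I=\chi$.

Each additional vector is orthogonal to $u$, so $\partial(u_\tau\wedge v_I)=(\partial u_\tau)\wedge v_I$. Summing over $\chi\in L$ gives an orthogonal decomposition of chain complexes
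$$C^{L^\pi}=C^L\oplus\bigoplus_{I:\ \operatorname{supp}I\in L}\widetilde C^{\operatorname{St}_L(\operatorname{supp}I)}\wedge v_I .\tag{5}$$
The summand indexed by $I$ is shifted up by $|I|$ degrees. Augmenting $L^\pi$ only augments the first summand.

The same basis decomposes $C^{K^\pi}$, and the inclusion is the direct sum of the inclusions of the corresponding summands. All five operators respect such direct sums. A summand with $\operatorname{supp}I\notin K$ contributes an operator on the zero space, and so does one with $|I|>q+1$. Finally, exactly $m_j(\rho)$ sets $I$ have support $\rho$ and size $j$. ∎

**Proof of Proposition 4.3.** The formula for $e_\alpha$ is the expansion of $\bigwedge_{x\in\alpha}(a_xu_{\pi x}+\omega_x)$. The inner product of two wedge products is the determinant of the pairwise inner products, which gives the formula for $\langle\omega_A,\omega_B\rangle$.

The vector $\omega_x$ lies in the fibre of $x$ and is orthogonal to $u_{\pi x}$. Hence $T_{\rho,j}$ lies in the span of the $v_I$ with support $\rho$ and size $j$. For $A\subseteq\alpha\in K$, the set $\pi(\alpha\setminus A)\cup\pi(A)$ belongs to $L$. So $C^K$ lies in the stated space.

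By (5), this space and its orthogonal complement in $C^{L^\pi}$ are both subcomplexes. If the boundary of a chain lies in $C^K$, then its component in the complement is a cycle. Such components lie in the kernels of $D$ and $D_f$, so removing them changes none of the five operators. ∎

The term $A=\emptyset$ in the expansion of $e_\alpha$ is the image of $e_\alpha$ under the simplicial map $\pi$. Hence the chain map $\pi:C^{L^\pi}\to C^L$ is the orthogonal projection onto the first summand of (5).

**Lemma C.1.** *Let $K\subseteq L$ carry product weights. Let $B$ be a nonempty set of vertices such that $\tau\cup\{y\}\in L$ for all $y\in B$ and all $\tau\in K\cup\{\emptyset\}$. Then every cycle $z$ of $\widetilde C^K$ satisfies $F_L(z)\le\|z\|^2/\mu(B)$.*

*Proof.* Put $\zeta:=\mu(B)^{-1}\sum_{y\in B}\mu(y)^{1/2}e_y$. Then $\langle u,\zeta\rangle=1$ and $\|\zeta\|^2=1/\mu(B)$. The chain $\zeta\wedge z$ lies in $L$, has boundary $z-\zeta\wedge\partial z=z$, and has norm at most $\|\zeta\|\,\|z\|$. ∎

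## D Details for Section 5

**Lemma D.1.** *If $K\subseteq L$ and $K'\subseteq L'$, with $K\subseteq K'$, $L\subseteq L'$ and the same masses, then $\nu_k(K,L)\le\nu_k(K',L')$.*

*Proof.* For any linear map $T$, the operators $TT^*$ and $T^*T$ have the same positive spectrum. So the positive spectrum of $\mathcal D_q(K,L)$ is that of the form $\|\partial c\|^2$ on the following space:

- $\mathfrak C:=\{c\in C_{q+1}^L:\partial c\in Z_q^K\}$ for $\Delta_{q,\rm up}$ and $\Gamma_{q,\rm up}$;
- $C_q^K$ for $\Delta_{q,\rm down}$;
- $\mathfrak C\oplus C_q^K$ for $\Delta_q$, whose two parts have orthogonal images;
- $\mathfrak C\oplus\{c\in C_q^L:\partial c\in B_{q-1}^K\}$ for $\Gamma_q$.

Each space grows with $K$ and $L$. Now apply Courant–Fischer. ∎

**Proof of Theorem 5.1.** Let $2^i\le s<2^{i+1}$ and $2^l\le t<2^{l+1}$. Let $f:N_i\to N_l$ be the composite of the nearest point maps, so that $\pi_l=f\pi_i$.

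The map $f$ moves points by at most $r_{i+1}+\dots+r_l=2(r_l-r_i)$. Hence
$$f(S_s)\subseteq\mathrm{VR}_{s+4r_l}(N_l)\subseteq S_t .\tag{6}$$
So $S_{s,t}:=f$ is simplicial, and $R_s\subseteq R_t$. The map $f$ pushes masses forward. The total weight of the simplices mapped bijectively onto $\tau$ is therefore at most the product of the masses of the vertices of $\tau$, so $f$ is contractive.

The map $\pi_l$ moves points by at most $2r_l$, and $8r_l\le\varepsilon t$. Therefore
$$\mathrm{VR}_t\subseteq R_t\subseteq\mathrm{VR}_{(1+\varepsilon)t}.\tag{7}$$

Edges of $S_t$ have length at most $20r_l/\varepsilon$. A ball of this radius is covered by at most $G:=(80/\varepsilon)^d$ balls of radius $r_l/2$, and each of these contains at most one point of $N_l$. So every star in every $S_t$ has at most $G$ vertices.

*Part 1.* Let $\sigma$ be a simplex of the tower with at least two vertices. Let $m$ be the last level with $\sigma\subseteq N_m$, and choose $v\in\sigma\setminus N_{m+1}$. The vertex $v$ determines $m$, and $\sigma\subseteq N_m\cap B(v,20r_m/\varepsilon)$. This set has at most $G$ points. So each $v$ is chosen for at most $G^{q+1}$ simplices of dimension at most $q+1$.

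*Part 2.* The inequalities for $\nu_k$ follow from (7) and Lemma D.1. For those on $\lambda_k$, apply Theorem 3.1 to the chains
$$R_s\subseteq\mathrm{VR}_{(1+\varepsilon)s}\subseteq\mathrm{VR}_t\subseteq R_t,\qquad\mathrm{VR}_s\subseteq R_s\subseteq R_t\subseteq\mathrm{VR}_{(1+\varepsilon)t}.$$

*Part 3.* We have $R_t=(S_t^f)^{\pi_i}$ and $S_s\subseteq S_t^f$. From the definitions,
$$\operatorname{St}_{S_t^f}\rho=(\operatorname{St}_{S_t}f(\rho))^f .$$
Theorem 4.1, applied to $\pi_i$ and the pair $(S_s,S_t^f)$, thus gives exactly the summands listed in Algorithm 1. The first acts on chains of $S_s$ of degree at most $q$, so its order is at most $\mathsf CN(s)$. There are at most $(q+1)G^qN(s)$ others. Each acts on chains of degree at most $q$ of a complex with at most $G$ vertices.

*Part 4.* Put $K:=\mathrm{VR}_{s+4r_l}(N_l)$. By (6), $R_s\subseteq K^{\pi_l}$. Decompose $z\in E^{R_s}$ by (5) for the map $\pi_l$, as $z=\pi_lz+\sum_{I\neq\emptyset}z_I\wedge v_I$. With $\rho_I:=\operatorname{supp}I$, each $z_I$ is a pair of cycles of the augmented complex of $\operatorname{St}_K\rho_I$. Since (5) is an orthogonal decomposition,
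$$F_{R_t}(z)=F_{S_t}(\pi_lz)+\sum_IF_{\operatorname{St}_{S_t}\rho_I}(z_I).$$

For each $I$ with $\rho_I\in K$, choose $v\in\rho_I$ and put $B:=N_l\cap B(v,t-s)$. By the triangle inequality, Lemma C.1 applies to the pair $\operatorname{St}_K\rho_I\subseteq\operatorname{St}_{S_t}\rho_I$ and the set $B$. The set $\pi_l^{-1}B$ contains the ball of radius $t-s-2r_l$ about $v$. Since $(1+\varepsilon)s\le t$, we have $2r_l\le\varepsilon t/4\le(t-s)/2$. Hence $B$ has mass at least $\operatorname{vol}((t-s)/2)$, and
$$F_{S_t}(\pi_lz)\le F_{R_t}(z)\le F_{S_t}(\pi_lz)+\frac{\|z\|^2}{\operatorname{vol}((t-s)/2)} .$$

By (1), the claim holds with the map $f\pi_i=\pi_l:R_s\to S_t$ in place of $S_{s,t}$. But $\pi_i$ is the orthogonal projection onto a direct summand of the chain complex of $R_s$. So $f\pi_i$ and $f$ have the same filling Laplacian. ∎

**Proof of Proposition 5.2.** The greedy order takes $O(n^2)$ operations. For each point other than the first, find the last net containing it and its nearest neighbour in the next net. This also takes $O(n^2)$ operations, and it determines $\pi_i$, $f$, the masses and the cardinalities. Given the edges, the degree bound $G$ lets us list the required simplices and compute the multiplicities $m_j(\rho)$ in $O(\mathsf CN(s))$ further operations.

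Each operator in the algorithm depends on its source complex only through the $q$-skeleton, so we apply Proposition 4.3 to that skeleton. The sum of the dimensions of the $T_{\rho,j}$ is at most the number of simplices in the skeleton, and each star has at most $G$ vertices. Also $N(t)\le N(s)$. In degrees at most $q+1$, the compressed target therefore has dimension at most $\mathsf CN(s)$ in step 2, and at most $\mathsf C$ in each instance of step 3.

The Gram matrices in Proposition 4.3 give orthonormal bases of the $T_{\rho,j}$, and with them the matrix of the inclusion. Each of the five operators is then obtained by a bounded number of kernel computations, orthonormalizations and products. These have cubic cost. Summing over the blocks, and enlarging the constant in the exponent of $\mathsf C$, gives the bound. ∎

## E Details for Section 6

Call $X'$ a *splitting* of $X$ if there is a surjection $\pi:X'\to X$ with $\pi_*\mu_{X'}=\mu_X$ and $d_{X'}(x,x')=d_X(\pi x,\pi x')$. In that case $\mathrm{VR}_t(X')=\mathrm{VR}_t(X)^\pi$ for all $t\ge0$.

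**Lemma E.1.** *If every fibre of a splitting has at least $k+q+2$ points, then $\lambda_k^{X'}=\hat\lambda_k^X$.*

*Proof.* Let $|\rho|\le j\le q+1$, and write $j=\sum_{y\in\rho}j_y$ with all $j_y\ge1$. Then $j_y\le n_y-2$, so
$$m_j(\rho)\ge\prod_{y\in\rho}\binom{n_y-1}{j_y}\ge k .$$
By Theorem 4.1, the spectrum for $X'$ consists of the spectrum for $X$ together with the spectra that define $\theta^X$, each of the latter repeated at least $k$ times. Its $k$th smallest element is $\min\{\lambda_k^X,\theta^X\}$. ∎

**Proof of Theorem 6.1.** Split each point in the support of the coupling into $k+q+2$ points of equal mass, and call the resulting set $Z$. With the pseudometric pulled back from $X$, it is a splitting $Z_X$ of $X$. With the one pulled back from $Y$, it is a splitting $Z_Y$ of $Y$. The masses are the same in both, and
$$\mathrm{VR}_{s-\varepsilon}(Z_X)\subseteq\mathrm{VR}_s(Z_Y)\subseteq\mathrm{VR}_t(Z_Y)\subseteq\mathrm{VR}_{t+\varepsilon}(Z_X).$$
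Theorem 3.1 and Lemma E.1 now give (3).

For the lower bound on $\theta^X$, let $\rho\in\mathrm{VR}_s$ and $x\in\rho$. Lemma C.1 applies to the two stars of $\rho$ with $B=B(x,t-s)$. By (1), all their eigenvalues are at least $\operatorname{vol}(t-s)$. For the upper bound, take $\rho=\{x\}$ and $p=-1$. The operator is then the scalar $\mu(B(x,t))$.

Finally, let $\Lambda\le\lambda_k$ be an invariant satisfying (3). Choose $X'$ as in Lemma E.1. The graph of $\pi$ carries a $0$-coupling of $X'$ and $X$. Hence $\Lambda^X\le\Lambda^{X'}\le\lambda_k^{X'}=\hat\lambda_k^X$. ∎

**Proof of Corollary 6.2.** Replacing unit masses by $1/n$ divides all eigenvalues by $n$. So we give $X_n$ the masses $1/n$.

For each $m$, partition the space into finitely many Borel sets of diameter at most $1/m$. Discard the null cells, and choose one point in each remaining cell. With the measures of the cells as masses, these points form a finite space $Y_m$. Define
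$$\ell_k(s,t):=\limsup_{m\to\infty}\hat\lambda_k^{Y_m}(s,t).$$
This function is Borel, and it takes values in $[0,1]$ because $\theta\le\operatorname{vol}(t)\le1$. By Lemma E.1 and Theorem 3.1, each $\hat\lambda_k^{Y_m}$ is non-increasing in $s$ and non-decreasing in $t$. The same is therefore true of $\ell_k$.

Almost surely, for every $m$, no sample lies in a discarded cell and the empirical masses of the remaining cells converge to their measures. We work on this event. Let $Y_{m,n}$ be $Y_m$ with the empirical masses of $X_n$.

Moving each sample to the chosen point of its cell changes distances by at most $2/m$. For large $n$, the result is a splitting of $Y_{m,n}$ to which Lemma E.1 applies. Fix $0<s<t$ and $0<\eta<\min\{s,(t-s)/2\}$. For $m\ge2/\eta$ and large $n$, Theorem 3.1 gives
$$\hat\lambda_k^{Y_{m,n}}(s+\eta,t-\eta)\le\lambda_k^{X_n}(s,t)\le\hat\lambda_k^{Y_{m,n}}(s-\eta,t+\eta).$$

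As $n\to\infty$, the identity maps between the complexes weighted by $Y_{m,n}$ and by $Y_m$ have norms tending to $1$ in both directions. Apply Theorem 3.1 to the Rips pair and to each of the finitely many pairs of stars. This gives $\hat\lambda_k^{Y_{m,n}}\to\hat\lambda_k^{Y_m}$. Letting first $n$ and then $m$ tend to infinity, we obtain
$$\ell_k(s+\eta,t-\eta)\le\liminf_n\lambda_k^{X_n}(s,t)\le\limsup_n\lambda_k^{X_n}(s,t)\le\ell_k(s-\eta,t+\eta).$$

So convergence holds at every $(s,t)$ where $\ell_k$ is continuous along the line on which $s+t$ is constant. On each such line $\ell_k$ is monotone, so it has at most countably many discontinuities. By Fubini's theorem, the exceptional set has measure zero. ∎
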